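\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\acts}{\curvearrowright}

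\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The extent of the full Hao--Ng isomorphism]{The extent of the full Hao--Ng isomorphism and of its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every non-amenable locally compact group $G$, we show that the $K$-groups of $\O_X\rtimes G$ and of $\O_{X\rtimes G}$ can be prescribed independently of one another, with $X$ the $\rC^*$-correspondence of a regular topological graph. We also determine the $\rC^*$-dynamical systems over which the full Hao--Ng isomorphism $\O_X\rtimes G\cong\O_{X\rtimes G}$ always holds: they are those for which the full and reduced crossed products of every equivariant quotient coincide. A parallel characterization is obtained for trivial actions. Finally, we prove the isomorphism for all actions on hyperrigid $\rC^*$-correspondences over scattered $\rC^*$-algebras.
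\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Many group actions on $\rC^*$-algebras are specified by their effect on a space of generators. Quasi-free actions on Cuntz algebras are of this kind, as are the actions induced by symmetries of graphs. In both cases a locally compact group $G$ acts on a $\rC^*$-correspondence $(\A,X)$, and hence on the Cuntz--Pimsner algebra $\O_X$. One would like to compute the crossed product at the level of the generators. The \emph{full Hao--Ng isomorphism} is the assertion that there is a generator-preserving $*$-isomorphism
\[
    \O_X\rtimes G\cong\O_{X\rtimes G},
\]
where $\rtimes$ denotes the full crossed product. In this work, we show that for a non-amenable group the $K$-groups of one side place no restriction on those of the other, and we characterize the coefficient systems over which the isomorphism is always valid.

Hao and Ng proved the isomorphism for amenable groups \cite{HN}. Its analogue for reduced crossed products holds for all locally compact groups, by work of Dor-On and Thompson \cite{DT25} and of Mukohara and Suzuki \cite{MS}. For full crossed products, B\'edos, Kaliszewski, Quigg and Robertson showed that the equality $J_{X\rtimes G}=J_X\rtimes G$ of Katsura ideals is sufficient \cite[Theorem 4.1]{BKQR}. Katsoulis and Ramsey recast the problem in terms of tensor algebras \cite{KR}, and the isomorphism is known for row-finite graphs \cite{BKQS,KR}.

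Counterexamples appeared this year. Dor-On and Thompson \cite{DT26} gave, for each countable non-amenable discrete group, a quasi-free action on $\O_\infty$ for which the canonical surjection between the two sides is not injective. They also found two obstructions for hyperrigid $\rC^*$-correspondences. The isomorphism fails if $\O_X\rtimes G=\O_X\rtimes_rG$ while $\A\rtimes G\neq\A\rtimes_rG$, and it fails for the trivial action of a non-abelian free group if $\O_X$ has the weak expectation property (WEP) while $\A$ does not. Their examples include regular topological graphs, for non-amenable groups that act amenably on a compact space. Mukohara and Suzuki \cite[Section 7]{MS} likewise showed that failure occurs for actions of exact discrete groups on full regular $\rC^*$-correspondences.

Non-injectivity of a canonical map leaves room for a weaker form of the isomorphism. For example, full and reduced crossed products by a free group always have the same $K$-theory, and one might expect as much of $\O_X\rtimes G$ and $\O_{X\rtimes G}$. Our main result, Theorem \ref{t:K}, rules this out for every non-amenable group. No discreteness, exactness or countability is required of the group.

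\begin{theoremx}\label{tx:K}
Let $G$ be a non-amenable locally compact group, and let $\Gamma,\Gamma'$ be arbitrary countable $\bZ/2$-graded abelian groups. Then $G$ acts on a topological graph whose $\rC^*$-correspondence $X$ is full and regular, in such a way that
\[
    K_*(\O_X\rtimes G)\cong\Gamma\qquad\text{and}\qquad K_*(\O_{X\rtimes G})\cong\Gamma'.
\]
If $G$ is second countable, then the graph may be chosen second countable.
\end{theoremx}

Thus the two algebras need not be abstractly isomorphic, Morita equivalent or $KK$-equivalent. The proof approximates the translation action $G\acts G$, whose crossed product is elementary, by actions that preserve a probability measure, where non-amenability is visible. These actions come from sparse random subsets of $G$.

We next fix the coefficient system. Theorem \ref{t:coeff} gives conditions that are both necessary and sufficient, with no hypothesis on $\O_X$ and no hyperrigidity.

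\begin{theoremx}\label{tx:coeff}
Let $\A$ be a $\rC^*$-algebra and $G$ be a locally compact group.
\begin{enumerate}[{\rm (i)}]
\item Let $\alpha:G\acts\A$ be an action. The full Hao--Ng isomorphism holds for every $G$-correspondence over $(\A,\alpha)$ if and only if $(\A/I)\rtimes G=(\A/I)\rtimes_rG$ for every invariant ideal $I\subset\A$.
\item The full Hao--Ng isomorphism holds for the trivial action of $G$ on every $\rC^*$-correspondence over $\A$ if and only if $(\A/I)\otimes_{\max}\rC^*(G)=(\A/I)\otimes\rC^*(G)$ for every ideal $I\subset\A$.
\end{enumerate}
\end{theoremx}

It follows that the isomorphism holds for all trivial actions of $G$ exactly when $\rC^*(G)$ is nuclear. The quotients in Theorem \ref{tx:coeff} are a further source of failure, which is already present over $\bB(\ell^2)$ (Example \ref{e:calkin}). The proof also shows that no exotic correspondence crossed product functor satisfies the Hao--Ng isomorphism (Corollary \ref{c:exotic}).

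Lastly, in Theorem \ref{t:hyper} we obtain a positive result that places no condition on the group or the action. It extends the theorem on row-finite graphs from \cite{BKQS,KR}.

\begin{theoremx}\label{tx:scattered}
Let $X$ be a hyperrigid $\rC^*$-correspondence over a scattered $\rC^*$-algebra. Then the full Hao--Ng isomorphism holds for every generalized gauge action of every locally compact group on $X$.
\end{theoremx}

The paper is organized as follows. Section \ref{s:prelim} collects background and reduces the problem to a comparison of two ideals. Section \ref{s:inj} studies the kernels of maps between full crossed products, independently of $\rC^*$-correspondences. Theorems \ref{tx:K}, \ref{tx:coeff} and \ref{tx:scattered} are then proved in Subsections \ref{ss:K}, \ref{ss:coeff} and \ref{ss:hyper}, respectively.

\section{Preliminaries}\label{s:prelim}

\subsection{C*-dynamical systems}\label{ss:dyn}

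Groups and spaces are Hausdorff, ideals are closed and two-sided, and $I^\perp$ is the annihilator of an ideal $I$. The minimal tensor product is written $\otimes$. Throughout, $G$ is a locally compact group with left Haar measure $m$, and a \emph{$G$-algebra} is a $\rC^*$-algebra $\D$ with a point-norm continuous action of $G$. We write $u_g$ for the canonical unitaries in $\M(\D\rtimes G)$. An equivariant $*$-homomorphism $\theta:\D\to\M(\D')$ induces $\theta\rtimes G:\D\rtimes G\to\M(\D'\rtimes G)$.

We use the following standard facts, for which see \cite{Wil}. The full crossed product preserves short exact sequences and $c_0$-direct sums, and it commutes with tensoring by a commutative $\rC^*$-algebra carrying the trivial action. The natural representation on $L^2(G)$ identifies $\rC_0(G)\rtimes G$ with $\K(L^2(G))$. If $G_0\subset G$ is an open subgroup and $\D$ is a $G_0$-algebra, then Green's imprimitivity theorem gives an isomorphism
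\begin{equation}\label{eq:green}
    (\operatorname{Ind}_{G_0}^G\D)\rtimes G\cong\K(\ell^2(G/G_0))\otimes(\D\rtimes G_0)
\end{equation}
that is natural in $\D$.

\subsection{Relative Cuntz--Pimsner algebras}\label{ss:CP}

Our reference is \cite{Kat}. A $\rC^*$-correspondence $(\A,X)$ has left action $\varphi_X:\A\to\L(X)$, which we assume to be non-degenerate. \emph{Katsura's ideal}
\[
    J_X=\varphi_X^{-1}(\K(X))\cap(\ker\varphi_X)^\perp
\]
is the largest ideal that $\varphi_X$ maps injectively into $\K(X)$. We call $X$ \emph{regular} if $J_X=\A$, \emph{full} if $\langle X,X\rangle$ has dense span in $\A$, and \emph{hyperrigid} if $\ol{\varphi_X(J_X)X}=X$. The last condition is equivalent to hyperrigidity of the tensor algebra \cite{Kim}.

The Toeplitz algebra $\T_X$ acts on the Fock module $\F_X=\A\oplus X\oplus X^{\otimes2}\oplus\cdots$ and is generated by copies of $\A$ and $X$. There is a $*$-homomorphism $\psi_X:\K(X)\to\T_X$ with $\psi_X(\theta_{x,y})=xy^*$. For $a\in\varphi_X^{-1}(\K(X))$, the operator
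\[
    \kappa_X(a)=a-\psi_X(\varphi_X(a))
\]
acts as $a$ on the summand $\A$ of $\F_X$ and as zero on the others. If $J\subset\varphi_X^{-1}(\K(X))$ is an ideal, then $\kappa_X(J)$ is a full corner of the ideal $\K(\F_XJ)$ of $\T_X$. The \emph{relative Cuntz--Pimsner algebra} \cite{MuSo} is $\O(J,X)=\T_X/\K(\F_XJ)$, and $\O_X=\O(J_X,X)$. The canonical map $\A\to\O_X$ is injective.

Let $[X]:K_*(J)\to K_*(\A)$ be the composition of $(\varphi_X)_*$ with the map $X_*:K_*(\K(X))\to K_*(\A)$ defined by the linking algebra $\K(X\oplus\A)$. With $\iota:J\to\A$ the inclusion, there is a cyclic exact sequence
\begin{equation}\label{eq:six}
    \cdots\to K_*(J)\xrightarrow{\ \iota_*-[X]\ }K_*(\A)\to K_*(\O(J,X))\to K_{*+1}(J)\to\cdots.
\end{equation}
This is \cite[Theorem 8.6]{Kat} when $J=J_X$, and the derivation is the same in general. Indeed, the maps $\A\to\T_X$ and $\kappa_X:J\to\K(\F_XJ)$ are isomorphisms in $K$-theory, the first by \cite[Proposition 8.2]{Kat}. The inclusion $J\to\T_X$ is the sum of the orthogonal $*$-homomorphisms $\kappa_X$ and $\psi_X\circ\varphi_X$, and the canonical map $\K(X\oplus\A)\to M_2(\T_X)$ identifies $(\psi_X)_*$ with $X_*$. So \eqref{eq:six} is the six-term sequence of the ideal $\K(\F_XJ)\subset\T_X$.

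A \emph{topological graph} consists of locally compact spaces $E^0,E^1$, a local homeomorphism $s:E^1\to E^0$ and a continuous map $r:E^1\to E^0$. Its $\rC^*$-correspondence over $\rC_0(E^0)$ is the completion of $\rC_c(E^1)$, where the inner product sums over the fibres of $s$ and $f\in\rC_0(E^0)$ acts on the left as multiplication by $f\circ r$.

\subsection{Crossed product correspondences}\label{ss:cross}

A \emph{$G$-correspondence} over a $G$-algebra $(\A,\alpha)$ is a $\rC^*$-correspondence $(\A,X)$ with a strongly continuous linear action of $G$ on $X$ for which both module actions and the inner product are equivariant. This is the same as a generalized gauge action on $\T_X$. The completion $X\rtimes G$ of $\rC_c(G;X)$ is a $\rC^*$-correspondence over $\A\rtimes G$, and there are canonical identifications
\[
    \K(X\rtimes G)=\K(X)\rtimes G,\qquad \T_{X\rtimes G}=\T_X\rtimes G,
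\]
under which $\varphi_{X\rtimes G}=\varphi_X\rtimes G$ and $\psi_{X\rtimes G}=\psi_X\rtimes G$; see \cite{HN} and \cite[Section 2 and Theorem 3.1]{BKQR}. A map between quotients of $\T_{X\rtimes G}$ is \emph{generator-preserving} if it intertwines the quotient maps. The ``if'' direction of (ii) below is \cite[Theorem 4.1]{BKQR}.

\begin{proposition}\label{p:reduction}
Let $X$ be a $G$-correspondence over $\A$. Then the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item $\O_X\rtimes G=\O(J_X\rtimes G,X\rtimes G)$ as quotients of $\T_{X\rtimes G}$.
\item The full Hao--Ng isomorphism holds if and only if $J_{X\rtimes G}=J_X\rtimes G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): By exactness, the kernel of $\T_X\rtimes G\to\O_X\rtimes G$ is $\K(\F_XJ_X)\rtimes G$. This ideal is generated by $(\kappa_X\rtimes G)(J_X\rtimes G)=\kappa_{X\rtimes G}(J_X\rtimes G)$, because an integrated form $\pi\rtimes v$ annihilates either one exactly when $\pi(\kappa_X(J_X))=0$.

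(ii): For any $\rC^*$-correspondence $Y$, the ideal $J$ is recovered from $\K(\F_YJ)$ by compressing to the first summand of $\F_Y$. Now apply (i).
\end{proof}

\section{Injectivity properties for full crossed products}\label{s:inj}

In this section, we prepare one tool for each of the main theorems.

\subsection{Inclusions with prescribed K-theory}

Suppose that $G$ is non-amenable. Then there is a non-empty compact $G$-space $\Omega$ with no invariant Radon probability measure. If $G$ is second countable, we may take $\Omega$ metrizable. Indeed, if every separable invariant unital $\rC^*$-subalgebra of $\rC(\Omega)$ had an invariant state, then a cluster point of extensions of these states would be an invariant state on $\rC(\Omega)$. For a locally compact $G$-space $W$, put
\[
    j_W:\rC_0(W)\to\rC_0(W\times\Omega),\quad F\mapsto F\otimes1,\qquad\text{and}\qquad N_W=\ker(j_W\rtimes G).
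\]

\begin{lemma}\label{l:koopman}
Let $\mu$ be an invariant Radon probability measure on $W$, and let $\pi$ be the representation of $\rC_0(W)\rtimes G$ on $L^2(W,\mu)$ by multiplication and translation. Then $\pi(N_W^\perp)=0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the projection of the constant function $1$ onto the reducing subspace $\ol{\pi(N_W^\perp)L^2(W,\mu)}$. As $1$ is cyclic, it suffices to show that $\zeta=0$. Note that $\zeta$ is $G$-invariant and that $\pi(N_W)\zeta=0$.

If $\zeta\neq0$, then $\zeta/\|\zeta\|$ defines a state on the range of $j_W\rtimes G$. Extend it to a state on $\rC_0(W\times\Omega)\rtimes G$, with GNS representation $\rho\rtimes v$ and cyclic unit vector $\eta$. Let $(e_i)$ be an approximate unit for $\rC_0(W)\rtimes G$. Since $j_W$ is non-degenerate,
\[
    \langle\eta,v_g\eta\rangle=\lim_i\|\zeta\|^{-2}\langle\zeta,\pi(u_ge_i)\zeta\rangle=1,\qquad g\in G.
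\]
So $\eta$ is $G$-invariant. Extending $\rho$ to multipliers, we obtain an invariant state $h\mapsto\langle\eta,\rho(1\otimes h)\eta\rangle$ on $\rC(\Omega)$, which is a contradiction.
\end{proof}

The next result is the main step towards Theorem \ref{tx:K}. We have no means of computing the $K$-theory of $N_W^\perp$ for a general $W$. The construction therefore tensors every unknown algebra with a cone, and lets these cones converge to a line.

\begin{proposition}\label{p:inclusion}
Let $G$ be non-amenable and $\Gamma$ be a countable $\bZ/2$-graded abelian group. There is an injective, non-degenerate, equivariant $*$-homomorphism $j:\cC\to\D$ between commutative $G$-algebras such that, with $N=\ker(j\rtimes G)$,
\[
    K_*(\cC\rtimes G)\cong\Gamma\qquad\text{and}\qquad K_*(N^\perp)=0.
\]
If $G$ is second countable, then $\cC$ and $\D$ may be chosen separable.
\end{proposition}

\begin{proof}
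The group $G$ is the directed union of its open $\sigma$-compact subgroups, so one of these is non-amenable. By \eqref{eq:green}, inducing a solution for that subgroup gives a solution for $G$. Thus we assume that $G$ is $\sigma$-compact. Choose symmetric neighbourhoods $L_1\subset L_2\subset\cdots$ of the identity with union $G$, each of the form $\{h>0\}$ for a non-negative $h\in\rC_c(G)$.

\emph{Step 1: separated subsets of $G$.} Give the set of closed subsets of $G$ the Chabauty--Fell topology, which is generated by the conditions of meeting a given open set and of missing a given compact set. It is a compact $G$-space under left translation, and the relation $x\in\omega$ is closed. Let
\[
    W_n=\{\omega\neq\emptyset: x^{-1}y\notin L_n\text{ for all distinct }x,y\in\omega\}.
\]
As $L_n$ is open, $W_n\cup\{\emptyset\}$ is closed. So $(W_n)$ is a decreasing sequence of closed invariant subsets of the locally compact space $W_1$. Their intersection $W_\infty$ consists of the singletons, and we identify it with the $G$-space $G$.

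For $\xi\in\rC_c(G)$ and $\omega\in W_1$, put $\widehat\xi(\omega)=\sum_{x\in\omega}\xi(x)$. Then $\widehat\xi\in\rC_c(W_1)$. To see this, use a partition of unity to reduce to the case where $\xi\geq0$ is supported in a set $O$ with $O^{-1}O\subset L_1$. In that case $\widehat\xi(\omega)=\sup_{x\in\omega}\xi(x)$, which is continuous and vanishes off the compact set of those $\omega$ that meet $\operatorname{supp}\xi$. By the Stone--Weierstrass theorem, the functions $\widehat\xi$ generate $\rC_0(W_n)$ for each $n$.

\emph{Step 2: invariant measures.} For $n<\infty$, we construct an invariant Radon probability measure $\mu_n$ on $W_n$ and a constant $c_n>0$ such that
\begin{equation}\label{eq:intensity}
    \int_{W_n}\widehat\xi\,d\mu_n=c_n\int_G\xi\,dm,\qquad\xi\in\rC_c(G).
\end{equation}
We use Mat\'ern's hard-core process \cite{Mat}. Let $\Pi$ be a Poisson point process on the Baire $\sigma$-algebra of $G$ whose intensity is the $\sigma$-finite measure $m$ \cite[Chapter 3]{LP}. Its law is invariant under left translation. Let $\Pi_n$ be the set of those points $x$ of $\Pi$ for which $\Pi(xL_n)=1$, counting with multiplicity. Then $\Pi_n\in W_n\cup\{\emptyset\}$, and $\Pi_n$ depends equivariantly on $\Pi$.

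Continuous functions on $G\times G$ are measurable for the product $\sigma$-algebra, and hence so is the set $\{(x,y):x^{-1}y\in L_n\}$. Therefore
\[
    \widehat\xi(\Pi_n)=\int_G\xi(x)\,\mathbf{1}_{\{\Pi(xL_n)=1\}}\,d\Pi(x)
\]
is a measurable function of $\Pi$. By Step 1, the same holds for $F(\Pi_n)$ whenever $F\in\rC_0(W_n)$, where $F(\emptyset)=0$. So $F\mapsto\bE[F(\Pi_n)]$ is a bounded, positive, invariant functional on $\rC_0(W_n)$. The Mecke equation $\bE\int f(x,\Pi)\,d\Pi(x)=\int\bE[f(x,\Pi+\delta_x)]\,dm(x)$ \cite[Theorem 4.1]{LP} gives
\[
    \bE[\widehat\xi(\Pi_n)]=\int_G\xi(x)\,\mathbb{P}(\Pi(xL_n)=0)\,dm(x)=e^{-m(L_n)}\int_G\xi\,dm.
\]
In particular the functional is non-zero, and normalizing it yields $\mu_n$.

\emph{Step 3: the inclusion.} Every countable $\bZ/2$-graded abelian group is the $K$-theory of a separable commutative $\rC^*$-algebra \cite[Section 23.10]{Bla}. So there is a second countable locally compact space $T$ with $K_*(\rC_0(\bR\times T))\cong\Gamma$. Put $P_n=[-n,\infty)\times T$ and $P_\infty=\bR\times T$, and let $\ol\bN=\{1,2,\ldots,\infty\}$ be the one-point compactification. The set
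\[
    Z=\{(\omega,n,p)\in W_1\times\ol\bN\times P_\infty:\omega\in W_n,\ p\in P_n\}
\]
is closed in the product, and $G$ acts on it through the first coordinate. We take $\cC=\rC_0(Z)$, $\D=\rC_0(Z\times\Omega)$ and $j=j_Z$. These algebras are separable when $G$ is second countable.

Write $\B_n=\rC_0(W_n)\rtimes G$, so that $\B_\infty=\K(L^2(G))$. For $p\in P_n$, restriction to $W_n\times\{(n,p)\}$ induces $\ev_{n,p}:\cC\rtimes G\to\B_n$. There is an exact sequence
\[
    0\longrightarrow R\longrightarrow\cC\rtimes G\longrightarrow\B_\infty\otimes\rC_0(P_\infty)\longrightarrow0,
    \qquad R=\bigoplus_{n<\infty}\B_n\otimes\rC_0(P_n).
\]
For $n<\infty$ the algebra $\rC_0(P_n)$ is a cone. Hence $K_*(R)=0$ and $K_*(\cC\rtimes G)\cong\Gamma$.

Since $\B_\infty$ is simple, $N_{W_\infty}=0$. Thus the map that $j\rtimes G$ induces on the quotient $\B_\infty\otimes\rC_0(P_\infty)$ is injective. It follows that $N\subset R$, and so
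\begin{equation}\label{eq:N}
    N=\bigoplus_{n<\infty}N_{W_n}\otimes\rC_0(P_n).
\end{equation}

\emph{Step 4: a limit formula.} Let $\pi_n$ be the representation of $\B_n$ on $L^2(W_n,\mu_n)$ from Lemma \ref{l:koopman}. Fix $p\in P_\infty$ and $\xi\in\rC_c(G)$, and put $\xi_n=c_n^{-1/2}\widehat\xi\in L^2(W_n,\mu_n)$. Note that $p\in P_n$ for large $n$. We claim that
\begin{equation}\label{eq:limit}
    \lim_{n\to\infty}\langle\xi_n,\pi_n(\ev_{n,p}(b))\xi_n\rangle=\langle\xi,\ev_{\infty,p}(b)\xi\rangle,\qquad b\in\cC\rtimes G.
\end{equation}

Fix $F\in\rC_0(Z)$ and $g\in G$. Put $F_n=F(\,\cdot\,,n,p)$ and $\eta=\ol\xi\cdot\lambda_g\xi$, where $\lambda$ is the left regular representation, and let $M=\operatorname{supp}\xi\cup g\operatorname{supp}\xi$. The numbers
\[
    \varepsilon_n=\sup\{|F_n(\omega)-F_\infty(x)|:\omega\in W_n,\ x\in\omega\cap M\}
\]
tend to zero. Indeed, suppose that $n_k\to\infty$, $\omega_k\in W_{n_k}$ and $x_k\in\omega_k\cap M$. Any cluster point $(\omega,x)$ of $(\omega_k,x_k)$ satisfies $x\in\omega\in W_\infty$, so that $\omega=\{x\}$. Compactness and the continuity of $F$ now give $\varepsilon_n\to0$.

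For large $n$ we have $M^{-1}M\subset L_n$, so each $\omega\in W_n$ meets $M$ in at most one point. On $W_n$, we then have
\[
    \ol{\widehat\xi}\cdot\widehat{\lambda_g\xi}=\widehat\eta
    \qquad\text{and}\qquad
    \big|F_n\widehat\eta-\widehat{F_\infty\eta}\big|\leq\varepsilon_n\widehat{|\eta|}.
\]
Since $\pi_n(u_g)\widehat\xi=\widehat{\lambda_g\xi}$, integrating with the help of \eqref{eq:intensity} gives
\[
    \big|\langle\xi_n,F_n\pi_n(u_g)\xi_n\rangle-\langle\xi,F_\infty\lambda_g\xi\rangle\big|\leq\varepsilon_n\|\eta\|_1\longrightarrow0.
\]
The first identity with $g=e$ also shows that $\|\xi_n\|=\|\xi\|_2$ for large $n$. By dominated convergence, \eqref{eq:limit} holds for $b=h\otimes F\in\rC_c(G;\cC)$ with $h\in\rC_c(G)$. Such elements have dense span and the functionals are uniformly bounded, so \eqref{eq:limit} holds for all $b$.

\emph{Step 5: the annihilator.} Let $b\in N^\perp$. By \eqref{eq:N}, we have $\ev_{n,p}(b)\in N_{W_n}^\perp$ for $n<\infty$ and $p\in P_n$. Lemma \ref{l:koopman} gives $\pi_n(\ev_{n,p}(b))=0$. By \eqref{eq:limit}, it follows that $\ev_{\infty,p}(b)=0$ for every $p\in P_\infty$, that is, $b\in R$. Consequently,
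\[
    N^\perp=\bigoplus_{n<\infty}N_{W_n}^\perp\otimes\rC_0(P_n).
\]
This is a direct sum of cones, and so $K_*(N^\perp)=0$.
\end{proof}

\subsection{Slice maps}\label{ss:slice}

To treat both parts of Theorem \ref{tx:coeff} at once, we fix a closed normal subgroup $H$ of an arbitrary locally compact group $G$, and put $Q=G/H$. Let $U:G\to\bB(\cH)$ be the universal representation of $\rC^*(G)$, and let $v=\lambda_Q\otimes U$ be the resulting representation of $G$ on $\E=L^2(Q;\cH)$.

Suppose that $(\D,\alpha)$ is a $G$-algebra on which $H$ acts trivially. Then $\D$ acts on the Hilbert $\D$-module $\E\otimes\D$ by
\[
    (\widetilde\alpha(d)\zeta)(s)=(1\otimes\alpha_s^{-1}(d))\zeta(s),\qquad\zeta\in\rC_c(Q;\cH\otimes\D).
\]
The pair $(\widetilde\alpha,v\otimes1)$ is covariant and non-degenerate. We denote its integrated form by
\[
    \Lambda_\D:\D\rtimes G\to\L(\E\otimes\D).
\]
If $H=\{e\}$, then $\ker\Lambda_\D$ is the kernel of $\D\rtimes G\to\D\rtimes_rG$, by Fell's absorption principle. If $H=G$, then $\ker\Lambda_\D$ is the kernel of $\D\otimes_{\max}\rC^*(G)\to\D\otimes\rC^*(G)$.

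For $\xi\in\E$, let $V_\xi:\D\to\E\otimes\D$ be the adjointable map $d\mapsto\xi\otimes d$. For $\xi,\eta\in\rC_c(Q;\cH)$, define
\[
    S_{\xi,\eta}:\M(\D\rtimes G)\to\M(\D),\qquad S_{\xi,\eta}(b)=V_\xi^*\Lambda_\D(b)V_\eta.
\]
These slice maps are the usual substitute for Fourier coefficients when $G$ is not discrete.

\begin{lemma}\label{l:slice}
Let $\D,\D'$ be $G$-algebras on which $H$ acts trivially, and let $b\in\D\rtimes G$. Then the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item Each $S_{\xi,\eta}(b)$ lies in $\D$, and they all vanish if and only if $\Lambda_\D(b)=0$.
\item If $\theta:\D\to\M(\D')$ is an equivariant $*$-homomorphism, then $S_{\xi,\eta}((\theta\rtimes G)(b))=\theta(S_{\xi,\eta}(b))$.
\item If $I\subset\D$ is an invariant ideal and $b\in(I\rtimes G)^\perp$, then $S_{\xi,\eta}(b)\in I^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\rC_c(G;\D)$, we have
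\[
    S_{\xi,\eta}(f)=\int_G\int_Q\langle\xi(s),(v_g\eta)(s)\rangle\,\alpha_s^{-1}(f(g))\,ds\,dm(g).
\]
The integrand is continuous and compactly supported, so $S_{\xi,\eta}(f)\in\D$. The same formula, with $\theta\circ f$ in place of $f$, computes $S_{\xi,\eta}((\theta\rtimes G)(f))$. By continuity, we obtain (ii) and the first part of (i). The second part of (i) holds because the ranges of the $V_\xi$ have dense span.

For (iii), non-degeneracy of $\Lambda_I$ shows that $\Lambda_\D(I\rtimes G)(\E\otimes I)$ has dense span in $\E\otimes I$. So $\Lambda_\D(b)$ vanishes on $\E\otimes I$, and $S_{\xi,\eta}(b)c=V_\xi^*\Lambda_\D(b)(\eta\otimes c)=0$ for every $c\in I$.
\end{proof}

\subsection{Scattered C*-algebras}

We will use the following criterion of Buss, Echterhoff and Willett.

\begin{proposition}[{\cite[Proposition 5.4]{BEW24}}]\label{p:BEW}
Let $\cC$ be an invariant $\rC^*$-subalgebra of a $G$-algebra $(\D,\alpha)$. Then $\cC\rtimes G\to\D\rtimes G$ is injective if and only if, for every non-degenerate covariant representation $(\pi,w)$ of $\cC$ on a Hilbert space $\cH_\pi$, the map $\pi$ extends to a contractive completely positive map $\Psi:\D\to\bB(\cH_\pi)$ with $\Psi(\alpha_g(d))=w_g\Psi(d)w_g^*$ for all $g\in G$ and $d\in\D$.
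\end{proposition}

In particular, injectivity holds if there is an equivariant conditional expectation onto $\cC$.

A non-zero projection $p\in\D$ is \emph{minimal} if $p\D p=\bC p$, and $\D$ is \emph{scattered} if each of its non-zero quotients contains a minimal projection. See \cite{GK} for equivalent definitions. For example, $\rC_0(V)$ is scattered whenever the locally compact space $V$ is discrete or countable.

\begin{proposition}\label{p:scattered}
Let $\cC$ be an invariant $\rC^*$-subalgebra of a scattered $G$-algebra $\D$. Then $\cC\rtimes G\to\D\rtimes G$ is injective.
\end{proposition}

\begin{proof}
Suppose first that $\D$ is a $c_0$-direct sum of elementary $\rC^*$-algebras. Represent $\D$ by compact operators, with each summand having multiplicity one. Then $\cC=\bigoplus_i\K(\cH_i)\otimes1_{m_i}$, where the summands act on mutually orthogonal subspaces $\cH_i\otimes\bC^{m_i}$ and each $m_i$ is finite. Let $p_i$ be the projections onto these subspaces and $\operatorname{tr}_{m_i}$ be the normalized traces. The formula
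\[
    \Psi(d)=\bigoplus_i(\id\otimes\operatorname{tr}_{m_i})(p_idp_i)\otimes1_{m_i}
\]
defines a conditional expectation onto $\cC$. Moreover, $\Psi(d)$ is the only element of $\cC$ with $\Tr(\Psi(d)c)=\Tr(dc)$ for all finite rank $c\in\cC$. Automorphisms of $\D$ preserve rank and trace, so $\Psi$ is equivariant and Proposition \ref{p:BEW} applies.

In general, consider the invariant ideals $I\subset\D$ for which $(\cC\cap I)\rtimes G\to I\rtimes G$ is injective. Let $(I_\beta)$ be a chain of these and $I=\ol{\bigcup I_\beta}$. Since $\|c+\cC\cap I_\beta\|=\|c+I_\beta\|$ for $c\in\cC$, we have $\cC\cap I=\ol{\bigcup(\cC\cap I_\beta)}$. Hence $(\cC\cap I)\rtimes G\to I\rtimes G$ is isometric on a dense subalgebra. By Zorn's lemma, there is a maximal such ideal $I$.

Suppose that $I\neq\D$, and let $I'/I$ be the ideal of $\D/I$ generated by the minimal projections. It is non-zero, invariant, and a $c_0$-direct sum of elementary $\rC^*$-algebras. By the first paragraph, the inclusion $(\cC\cap I')/(\cC\cap I)\subset I'/I$ remains injective on full crossed products. Exactness of the full crossed product and a diagram chase show that $(\cC\cap I')\rtimes G\to I'\rtimes G$ is injective. This contradicts maximality.
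\end{proof}

\section{The Hao--Ng isomorphism for full crossed products}\label{s:HN}

By Proposition \ref{p:reduction}, both sides of the full Hao--Ng isomorphism are relative Cuntz--Pimsner algebras of $X\rtimes G$. We now use the results of Section \ref{s:inj} to compare the ideals $J_X\rtimes G$ and $J_{X\rtimes G}$ that define them.

\subsection{Independence in K-theory}\label{ss:K}

Let $j:\cC\to\D$ be an injective, non-degenerate, equivariant $*$-homomorphism. Put $\A=\bigoplus_{k\geq0}\A_k$, where $\A_0=\D$ and $\A_k=\cC$ for $k\geq1$, and define
\[
    \sigma:\A\to\A,\qquad\sigma(a_0,a_1,a_2,\ldots)=(j(a_1),a_2,a_3,\ldots).
\]
This shift is a one-sided variant of the construction of Katsura and Ozawa \cite[Example 7.7]{Kat}, which was applied to the Hao--Ng problem in \cite{DT26}. Let ${}_\sigma\A$ be the Hilbert module $\A$ with left action $\sigma$. Regard the ideals $\A_0$ and $\A_{\geq2}=\bigoplus_{k\geq2}\A_k$ as $\rC^*$-correspondences over $\A$ under multiplication. We define two $G$-correspondences over $\A$ by
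\[
    X_0(j)={}_\sigma\A\oplus\A_0\oplus\A_0\qquad\text{and}\qquad X_1(j)=X_0(j)\oplus\A_{\geq2}.
\]
Both are full and non-degenerate. Their left actions are injective and by compact operators, so both are regular.

\begin{lemma}\label{l:blocks}
Let $X=X_\epsilon(j)$ with $\epsilon\in\{0,1\}$, and let $N=\ker(j\rtimes G)$. Then the full Hao--Ng isomorphism holds for $X$ if and only if $N=0$. Moreover, if $K_*(N^\perp)=0$, then the following statements hold.
\begin{enumerate}[{\rm (i)}]
\item For $\epsilon=0$, we have $K_*(\O_X\rtimes G)=0$ and $K_*(\O_{X\rtimes G})\cong K_*(\cC\rtimes G)$.
\item For $\epsilon=1$, we have $K_*(\O_X\rtimes G)\cong K_{*+1}(\cC\rtimes G)$ and $K_*(\O_{X\rtimes G})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\B=\A\rtimes G=\bigoplus_k\B_k$, where $\B_k=\A_k\rtimes G$. The $\rC^*$-correspondence $Y=X\rtimes G$ is built from $j\rtimes G$ by the same formulas that build $X$ from $j$. So $\B$ acts on $Y$ by compact operators, and the kernel of this action is the copy of $N$ in $\B_1$. Hence
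\[
    J_X\rtimes G=\B\qquad\text{and}\qquad J_Y=\B_0\oplus N^\perp\oplus\bigoplus_{k\geq2}\B_k.
\]
The first assertion now follows from Proposition \ref{p:reduction}, which also gives $\O_X\rtimes G=\O(\B,Y)$.

An element of $K_*(\B)$ is a finitely supported sequence $x=(x_k)$ with $x_k\in K_*(\B_k)$. The map $[Y]$ is additive over the summands of $Y$. Thus $\Delta=\id-[Y]$ is given by
\[
    (\Delta x)_0=-x_0-(j\rtimes G)_*x_1,\quad(\Delta x)_1=x_1-x_2,\quad(\Delta x)_k=(1-\epsilon)x_k-x_{k+1}\ \ (k\geq2).
\]
If $K_*(N^\perp)=0$, then the inclusion identifies $K_*(J_Y)$ with $\Sigma=\{x:x_1=0\}$, and $K_*(\B)/\Sigma\cong K_*(\cC\rtimes G)$. In \eqref{eq:six}, the map for $\O_X\rtimes G$ is $\Delta$ and the map for $\O_Y$ is $\Delta|_\Sigma$.

(i): Here $\Delta$ is bijective. Indeed, the unique finitely supported solution of $\Delta x=y$ is given by $x_k=\sum_{i\geq k}y_i$ for $k\geq1$ and $x_0=-y_0-(j\rtimes G)_*x_1$. So $K_*(\O_X\rtimes G)=0$. Moreover, $\Delta|_\Sigma$ is injective with cokernel isomorphic to $K_*(\B)/\Sigma$, and this cokernel is $K_*(\O_Y)$.

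(ii): For $x\in\Sigma$ we have $\Delta x=-(x_0,x_2,x_3,\ldots)$. So $\Delta|_\Sigma$ is a bijection onto $K_*(\B)$, and $K_*(\O_Y)=0$. It follows that $\Delta$ is surjective with kernel isomorphic to $K_*(\B)/\Sigma$, and this kernel is $K_{*+1}(\O_X\rtimes G)$.
\end{proof}

\begin{theorem}\label{t:K}
Let $G$ be a non-amenable locally compact group, and let $\Gamma,\Gamma'$ be countable $\bZ/2$-graded abelian groups. There is a topological graph with a continuous action of $G$ by graph automorphisms, whose $\rC^*$-correspondence $X$ is full and regular and satisfies
\[
    K_*(\O_X\rtimes G)\cong\Gamma\qquad\text{and}\qquad K_*(\O_{X\rtimes G})\cong\Gamma'.
\]
The graph may be chosen second countable when $G$ is.
\end{theorem}

\begin{proof}
Apply Proposition \ref{p:inclusion} twice, to obtain $j:\cC\to\D$ with $K_{*+1}(\cC\rtimes G)\cong\Gamma$ and $j':\cC'\to\D'$ with $K_*(\cC'\rtimes G)\cong\Gamma'$. Let $X$ be the direct sum of $X_1(j)$ and $X_0(j')$, over the direct sum of their coefficient algebras. Both $\O_X\rtimes G$ and $\O_{X\rtimes G}$ split accordingly, and Lemma \ref{l:blocks} gives their $K$-theory.

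It remains to see that $X_\epsilon(j)$ comes from a topological graph when $\cC$ and $\D$ are commutative, since $X$ then comes from a disjoint union of two graphs. Let $V_k$ be the spectrum of $\A_k$, and put
\[
    E^0=\bigsqcup_{k\geq0}V_k,\qquad E^1=E^0\sqcup V_0\sqcup V_0\sqcup V,
\]
where $V=\emptyset$ if $\epsilon=0$ and $V=\bigsqcup_{k\geq2}V_k$ if $\epsilon=1$. Let $s$ be the inclusion into $E^0$ on each of the four pieces. Let $r$ be the continuous map dual to the non-degenerate $*$-homomorphism $\sigma$ on the first piece, and the inclusion on the other three. Both maps are equivariant, $s$ is a local homeomorphism, and the associated $G$-correspondence is $X_\epsilon(j)$. The graph is second countable when $\cC$ and $\D$ are separable.
\end{proof}

Together with the theorem of Hao and Ng \cite{HN}, this yields a characterization of amenability.

\begin{corollary}
A locally compact group $G$ is amenable if and only if $K_*(\O_X\rtimes G)$ and $K_*(\O_{X\rtimes G})$ are abstractly isomorphic for every regular $G$-correspondence $X$.
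\end{corollary}

\subsection{A characterization in terms of the coefficient algebra}\label{ss:coeff}

We return to the notation of Subsection \ref{ss:slice}. Parts (i) and (ii) of Theorem \ref{tx:coeff} are the cases $H=\{e\}$ and $H=G$ of Theorem \ref{t:coeff} below. We start with a sufficient condition for a single $\rC^*$-correspondence. For $H=\{e\}$, it is closely related to the reduced Hao--Ng isomorphism \cite{DT25,MS}, and to the result of \cite{DT26} that $\A\rtimes G=\A\rtimes_rG$ suffices when $X$ is hyperrigid.

\begin{proposition}\label{p:sufficient}
Let $X$ be a $G$-correspondence over $\A$, and suppose that $H$ acts trivially on $\A$ and $X$. If $\Lambda_{J_X}$ and $\Lambda_{\A/J_X}$ are faithful, then the full Hao--Ng isomorphism holds for $X$.
\end{proposition}

\begin{proof}
Write $\Phi=\varphi_X\rtimes G$, and let $S=S_{\xi,\eta}$ be an arbitrary slice map. Applying Lemma \ref{l:slice} (ii) to $\varphi_X:\A\to\M(\K(X))$ gives $S\circ\Phi=\varphi_X\circ S$ on $\A\rtimes G$.

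Suppose that $b\in J_X\rtimes G$ and $\Phi(b)=0$. Then $S(b)\in J_X\cap\ker\varphi_X=0$. As $\Lambda_{J_X}$ is faithful, $b=0$. So $\Phi$ maps $J_X\rtimes G$ injectively into $\K(X)\rtimes G$, and therefore $J_X\rtimes G\subset J_{X\rtimes G}$.

Conversely, let $b\in J_{X\rtimes G}$. Since $\Phi(b)\in\K(X)\rtimes G$, Lemma \ref{l:slice} (i) gives $\varphi_X(S(b))\in\K(X)$. Since $b$ annihilates $(\ker\varphi_X)\rtimes G\subset\ker\Phi$, Lemma \ref{l:slice} (iii) gives $S(b)\in(\ker\varphi_X)^\perp$. Thus $S(b)\in J_X$. By Lemma \ref{l:slice} (ii), every slice of the image of $b$ in $(\A/J_X)\rtimes G$ vanishes. As $\Lambda_{\A/J_X}$ is faithful, this image is zero, and $b\in J_X\rtimes G$ by exactness. We conclude by Proposition \ref{p:reduction}.
\end{proof}

For the converse, we build a $G$-correspondence whose Katsura ideal is a given invariant ideal. The idea of placing a trivial summand next to a regular representation comes from the example on $\O_\infty$ in \cite{DT26}.

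\begin{theorem}\label{t:coeff}
Let $H$ be a closed normal subgroup of $G$, and let $(\A,\alpha)$ be a $G$-algebra on which $H$ acts trivially. Then the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The full Hao--Ng isomorphism holds for every $G$-correspondence over $(\A,\alpha)$ on which $H$ acts trivially.
\item $\Lambda_{\A/I}$ is faithful for every invariant ideal $I\subset\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i): By Lemma \ref{l:slice}, faithfulness of $\Lambda_\A$ passes to invariant ideals. So Proposition \ref{p:sufficient} applies.

(i)$\Rightarrow$(ii): Fix an invariant ideal $I\neq\A$, with quotient map $q$. Choose a faithful non-degenerate representation $\rho_0$ of $\A/I$ on $\cH_0$. On $\cH_1=L^2(Q;\cH_0)$, define a covariant representation $(\rho,w)$ of $(\A,G)$ by
\[
    (\rho(a)\zeta)(s)=\rho_0(q(\alpha_s^{-1}(a)))\zeta(s),\qquad w=\lambda_Q\otimes1.
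\]
Then $\rho$ is non-degenerate with kernel $I$. Let $X'$ be the Hilbert $\A$-module $\cH_1\otimes\A$, with left action $\rho\otimes1$ and with $G$-action $w\otimes\alpha$. Put
\[
    X=\A\oplus X'\oplus X'\oplus\cdots,
\]
where $\A$ acts on the first summand by multiplication. This is a $G$-correspondence over $(\A,\alpha)$ on which $H$ acts trivially.

The left action on the first summand is injective and by compact operators, whereas an infinite multiple of an operator is compact only if the operator is zero. This observation applies to both $X$ and $X\rtimes G$, and gives
\begin{equation}\label{eq:test}
    J_X=I\qquad\text{and}\qquad J_{X\rtimes G}=\ker\varphi_{X'\rtimes G}.
\end{equation}

Let $\Theta:\A\rtimes G\to\M(\K(\cH_1)\otimes\rC^*(G))$ be the integrated form of $a\mapsto\rho(a)\otimes1$ and $g\mapsto w_g\otimes u_g$. Up to a flip of tensor factors, $(\id\otimes U)\circ\Theta$ is the representation of $\A\rtimes G$ on $(\E\otimes\A/I)\otimes_{\rho_0}\cH_0$ defined by $\Lambda_{\A/I}\circ(q\rtimes G)$. Since $\id\otimes U$ and $\rho_0$ are faithful,
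\[
    \ker\Theta=\ker\big(\Lambda_{\A/I}\circ(q\rtimes G)\big).
\]
On the other hand, $X'\rtimes G\cong\cH_1\otimes(\A\rtimes G)$, where $a\in\A$ acts as $\rho(a)\otimes1$ and $g\in G$ acts as $w_g\otimes u_g$. So $\varphi_{X'\rtimes G}$ factors through $\Theta$, by way of the canonical map $\rC^*(G)\to\M(\A\rtimes G)$. Using \eqref{eq:test}, statement (i) and Proposition \ref{p:reduction}, we obtain
\[
    \ker\big(\Lambda_{\A/I}\circ(q\rtimes G)\big)\subset J_{X\rtimes G}=I\rtimes G=\ker(q\rtimes G).
\]
As $q\rtimes G$ is surjective, $\Lambda_{\A/I}$ is faithful.
\end{proof}

If $G$ is exact, then the equality $\A\rtimes G=\A\rtimes_rG$ passes to equivariant quotients. For such groups, it is therefore equivalent to the validity of the full Hao--Ng isomorphism for all $G$-correspondences over $(\A,\alpha)$. Taking $\A=\bC$ and $H=\{e\}$ in the proof also extends the counterexample on $\O_\infty$ from \cite{DT26} to all second countable non-amenable groups.

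For trivial actions, the dividing line is not amenability.

\begin{corollary}\label{c:trivial}
For a locally compact group $G$, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\rC^*(G)$ is nuclear.
\item The full Hao--Ng isomorphism holds for the trivial action of $G$ on every $\rC^*$-correspondence.
\item The full Hao--Ng isomorphism holds for the trivial action of $G$ on every regular $\rC^*$-correspondence.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{t:coeff} with $H=G$ gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii), and let $j$ be the inclusion of the commutant $U(G)'$ in $\bB(\cH)$, both carrying the trivial action. By Lemma \ref{l:blocks}, $j\rtimes G$ is injective. Proposition \ref{p:BEW}, applied to the covariant pair $(j,U)$, yields a conditional expectation of $\bB(\cH)$ onto $U(G)'$. Thus $U(G)'$ is injective, and hence so is its commutant $\rC^*(G)^{**}$. This is equivalent to nuclearity of $\rC^*(G)$ \cite[Section 9.3]{BO}.
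\end{proof}

For instance, these statements hold for $\mathrm{SL}_2(\bR)$, and they fail for every non-amenable discrete group.

\begin{example}\label{e:calkin}
Let $\bF$ be a non-abelian free group. By Kirchberg's theorem \cite[Proposition 1.1]{Kir}, a $\rC^*$-algebra $\D$ has the WEP if and only if $\D\otimes_{\max}\rC^*(\bF)=\D\otimes\rC^*(\bF)$. So the full Hao--Ng isomorphism holds for the trivial action of $\bF$ on all $\rC^*$-correspondences over $\A$ exactly when every quotient of $\A$ has the WEP.

Now $\bB(\ell^2)$ has the WEP, but the Calkin algebra does not. Otherwise, the Calkin extension would remain exact after taking minimal tensor products with $\rC^*(\bF)$. This would make $\rC^*(\bF)$ exact, which it is not \cite[Sections 3.7 and 3.9]{BO}. Hence the isomorphism fails for a trivial action of $\bF$ over a coefficient algebra that has the WEP.
\end{example}

One may ask whether some other completion restores the isomorphism. A \emph{correspondence crossed product functor} $\rtimes_\tau$ assigns to each $G$-algebra $\A$ a $\rC^*$-completion of $\rC_c(G;\A)$ between the full and reduced ones, in a way that is functorial for equivariant completely positive maps \cite[Theorem 4.9]{BEW18}. For such a functor, $\rC_c(G;X)$ completes to a $\rC^*$-correspondence $X\rtimes_\tau G$ over $\A\rtimes_\tau G$.

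\begin{corollary}\label{c:exotic}
The reduced crossed product is the only correspondence crossed product functor $\rtimes_\tau$ admitting a generator-preserving $*$-isomorphism $\O_{X\rtimes_\tau G}\cong\O_X\rtimes_\tau G$ for every $G$-correspondence $X$.
\end{corollary}

\begin{proof}
The reduced crossed product has this property by \cite{DT25,MS}. Suppose that $\rtimes_\tau$ has it, and let $b$ lie in the kernel of $\A\rtimes_\tau G\to\A\rtimes_rG$. Take $X$ as in the proof of Theorem \ref{t:coeff}, with $H=\{e\}$ and $I=0$, so that $\O_X=\T_X$. As in that proof, the left action on $X'\rtimes_\tau G\cong\cH_1\otimes(\A\rtimes_\tau G)$ factors through $\A\rtimes_rG$. Hence $b\in J_{X\rtimes_\tau G}$. By covariance, the image of $b$ in $\O_{X\rtimes_\tau G}\cong\T_X\rtimes_\tau G$ lies in the closed span of the products $f_1f_2^*$ with $f_1,f_2\in\rC_c(G;X)$.

Compression to the first summand of $\F_X$ is an equivariant conditional expectation $\T_X\to\A$ that vanishes on $\psi_X(\K(X))$. The induced map $\T_X\rtimes_\tau G\to\A\rtimes_\tau G$ annihilates each $f_1f_2^*$, and it sends the image of $b$ to $b$. Thus $b=0$.
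\end{proof}

\subsection{Hyperrigid C*-correspondences}\label{ss:hyper}

For hyperrigid $\rC^*$-correspondences, Katsoulis and Ramsey showed that there is always a generator-preserving surjection $\O_{X\rtimes G}\to\O_X\rtimes G$, and they characterized its injectivity through crossed products of the tensor algebra \cite[Theorems 3.6 and 4.9]{KR}. The equivalence below is a self-adjoint form of their reduction. Its purpose is to bring Proposition \ref{p:scattered} to bear.

\begin{theorem}\label{t:hyper}
Let $X$ be a hyperrigid $G$-correspondence over $\A$. The full Hao--Ng isomorphism holds for $X$ if and only if
\[
    \varphi_X\rtimes G:J_X\rtimes G\longrightarrow\K(X)\rtimes G
\]
is injective. This is always the case when $\A$ is scattered.
\end{theorem}

\begin{proof}
Write $\Phi=\varphi_X\rtimes G$, and let $(e_i)$ be an approximate unit for $J_X\rtimes G$. By hyperrigidity, $\varphi_X:J_X\to\K(X)$ is non-degenerate, so $(\Phi(e_i))$ is an approximate unit for $\K(X)\rtimes G$. As $\Phi$ is isometric on $J_{X\rtimes G}$, each $b\in J_{X\rtimes G}$ satisfies
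\[
    \|e_ib-b\|=\|\Phi(e_i)\Phi(b)-\Phi(b)\|\longrightarrow0.
\]
Thus $J_{X\rtimes G}\subset J_X\rtimes G$. The reverse inclusion holds exactly when $\Phi$ is injective on $J_X\rtimes G$, so the equivalence follows from Proposition \ref{p:reduction}.

Now let $\A$ be scattered. By Proposition \ref{p:scattered}, applied to $\varphi_X(J_X)\subset\K(X)$, it suffices to show that $\K(X)$ is scattered. By the Rieffel correspondence, a non-zero quotient of $\K(X)$ has the form $\K(X')$, where $X'$ is a non-zero Hilbert module over a quotient $\A'$ of $\A$. After dividing $\A'$ by the annihilator of the ideal spanned by $\langle X',X'\rangle$, we may assume that this ideal is essential. Let $p\in\A'$ be a minimal projection. Then $X'p\neq0$, and a unit vector $x\in X'p$ satisfies $\langle x,x\rangle=p$. Since $\langle x,kx\rangle\in\bC p$ for all $k\in\K(X')$, the operator $\theta_{x,x}$ is a minimal projection of $\K(X')$.
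\end{proof}

In particular, the full Hao--Ng isomorphism holds for all generalized gauge actions on the $\rC^*$-correspondence of a regular topological graph with countable vertex space. Neither hypothesis of Theorem \ref{tx:scattered} can be omitted, for any non-amenable group. Indeed, Theorem \ref{t:coeff} gives a counterexample over the scattered algebra $\bC$, and Theorem \ref{t:K} gives regular counterexamples over commutative $\rC^*$-algebras.

\end{document}
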